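\documentclass[pre,twocolumn,amsmath,amssymb,nofootinbib]{revtex4}

\begin{document}
\title{Dependence of the glassy transitions on the ferromagnetic bias in two-dimensional Ising models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider two-dimensional Ising models whose couplings have a fixed amplitude distribution and are positive with probability $p$. Simulations of the $\pm J$ model have led to the view that the zero-temperature glassy behavior is the same for all $p$ without magnetic order. We prove that this is not a general property. First, we give a square-lattice model with independent, identically distributed couplings that has no glassy transition in an interval around $p=1/2$, but has zero-temperature glassy order, and no magnetic order, in an interval of larger $p$. Second, we determine exactly the zero-temperature overlap correlations on a decorated square lattice. There the susceptibility diverges for every $p$, but the exponent $\eta$ is positive at $p=1/2$ and vanishes for $p\ne1/2$. The bias is therefore a relevant perturbation. These results do not decide the question for the undiluted bimodal model.
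\end{abstract}

\maketitle

\section{Introduction}

The Edwards-Anderson model~\cite{EA} is the usual starting point for the study of frustration and quenched disorder in magnets. On the square lattice its Hamiltonian is
\begin{equation}
{\cal H}=-\sum_{\langle xy\rangle}J_{xy}\sigma_x\sigma_y ,\qquad \sigma_x=\pm1 ,
\end{equation}
with independent couplings distributed as
\begin{equation}
P(J)=p\,\rho(J)+(1-p)\,\rho(-J).
\label{law}
\end{equation}
Here $\rho$ is the distribution of the amplitude $|J|$, and $p$ sets the ferromagnetic bias. The $\pm J$ model has $\rho(J)=\delta(J-1)$.

Most work in two dimensions concerns $p=1/2$. Numerical studies find critical behavior only as $T\to0$. They indicate that discrete and continuous distributions share one universality class~\cite{JLMM}, with overlap exponent $\eta=0.00(2)$~\cite{FMMPR}. Discrete models also have a frozen regime in finite volume~\cite{PPV10}, now understood to set in at $T\sim L^{-\theta_S}$ with $\theta_S\approx0.5$~\cite{THM,PPV11}. Independence of the form of $\rho$ has been disputed, again numerically, in Ref.~\cite{LC}.

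The role of the bias was examined by Parisen Toldin, Pelissetto, and Vicari~\cite{PPV10,PPV11}. They found matching finite-size scaling curves for the $\pm J$ model at $p=1/2$ and $p=4/5$. They conjectured that the glassy behavior is independent of $p$ throughout the nonmagnetic range and, more generally, that two-dimensional Ising glassy transitions form a single class. In this scenario a nonzero mean coupling is irrelevant, as it is in mean-field theory~\cite{Toulouse} and in simulations in three dimensions~\cite{HPV}. We know of no proof of this irrelevance in finite dimension, and of no earlier counterexample.

In this paper we prove that the scenario fails as a general statement. With $\rho$ held fixed and magnetic correlations short ranged, changing $p$ can change whether a glassy transition exists. It can also change the exponent $\eta$. The reason is that $p$ controls the density of frustrated plaquettes, and such a plaquette can transmit no correlation at all.

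This cancellation is known. Bray and Feng~\cite{BF} argued that frustration raises the ordering threshold of the diluted symmetric $\pm J$ model above the percolation threshold. J\"org and Ricci-Tersenghi~\cite{JR} stressed that entropic couplings must cancel too, and supported the strict inequality numerically in three dimensions. Spin glasses at the percolation threshold were studied in Ref.~\cite{BM}. Pei~\cite{Pei} recently used frustrated decorations to prove reentrance of the ferromagnetic boundary on a planar lattice. Our contribution is to bound the effect of the cancellation from both sides as a function of $p$, and to deduce that the glassy behavior depends on $p$.

Our models are not the undiluted $\pm J$ model. We neither prove nor disprove the conjecture for that model, and we do not contradict the simulations.

The paper is arranged as follows. Section~\ref{sec:def} defines the observables and lists the percolation results that we use. Section~\ref{sec:iid} treats identically distributed couplings on the square lattice. Section~\ref{sec:dec} treats the decorated lattice, and Sec.~\ref{sec:concl} summarizes the results.

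\section{Definitions}
\label{sec:def}

We work on an $L\times L$ torus with $L\ge5$, and $|x|$ is the graph distance from the origin. We set $\beta=1/T$. Quantities at $T=0$ are limits $T\to0$ at fixed $L$. With $\langle\cdot\rangle$ the thermal average and $[\cdot]$ the disorder average, the overlap and magnetic correlations are
\begin{equation}
G(x)=[\langle\sigma_0\sigma_x\rangle^2],\qquad G_m(x)=[\langle\sigma_0\sigma_x\rangle].
\end{equation}
The overlap susceptibility is $\chi=\sum_xG(x)$, and the second-moment correlation length is given by
\begin{equation}
\xi^2=\frac{\widetilde G(0)-\widetilde G(k)}{4\sin^2(\pi/L)\,\widetilde G(k)},\qquad k=(2\pi/L,0),
\end{equation}
where $\widetilde G$ is the Fourier transform of $G$. The exponent $\eta$ is defined by $\chi\sim L^{2-\eta}$ at $T=0$. We abbreviate
\begin{equation}
t=2p-1,\qquad u=p(1-p)=(1-t^2)/4 .
\end{equation}
A plaquette of nonzero bonds is frustrated with probability $(1-t^4)/2$, which lies between $2u$ and $4u$.

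Below, $C$, $m$, and $g$ are positive constants. They may depend on the bond distribution, but not on $x$, $L$, or $T$. We distinguish two behaviors. The model has \emph{no glassy transition} if
\begin{equation}
G(x)\le Ce^{-m|x|}\quad\hbox{for all } T\ge0 \hbox{ and } L.
\label{para}
\end{equation}
Then $\chi$ is bounded, and so is $\xi$ for large $L$. The model has \emph{glassy order at $T=0$} if
\begin{equation}
G(x)\ge g\quad\hbox{for } |x|\le g\ell,\qquad \ell=\min(L,1/T).
\label{order}
\end{equation}
Then $\chi\ge\ell^2/C$. In particular $\eta=0$, and $\chi$ diverges as $T\to0$ even when $L\to\infty$ is taken first.

A divergence of $\chi$ forces one of $\xi$. Indeed, $0\le\widetilde G(k)\le\chi$, $\sin(\pi/L)\le\pi/L$, and $|\sin(\pi x_1/L)|\ge2|x_1|/L$ for $|x_1|\le L/2$. With rotation symmetry these give
\begin{equation}
\xi^2\ge\frac{1}{2\pi^2\chi}\sum_x|x|^2G(x).
\end{equation}
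Since $0\le G\le1$, at most half of $\chi$ comes from $|x|\le\sqrt{\chi/10}$ when $\chi\ge10$. Hence $\xi^2\ge\chi/400$ for $\chi\ge10$.

Let $P_c$ denote independent bond percolation of density $c$. We use three standard results for the infinite square lattice~\cite{Kesten,Grimmett}.

(P1) For $c<1/2$, the probability that the origin is connected to distance $R$ is at most $Ce^{-mR}$.

(P2) For $c>1/2$, there are $b,\lambda>0$ such that every $x\ne0$ is joined to the origin by an open path of length at most $\lambda|x|$ with probability at least $b$. This follows from $\inf_xP_c(0\leftrightarrow x)>0$ and the theorem of Antal and Pisztora~\cite{AP}. The latter states that, for large $\lambda$, the probability of being connected only by longer paths is exponentially small in $|x|$.

(P3) For $c=1/2$, the probability that the origin is connected to distance $R$ is at most $CR^{-a}$ for some $0<a<1$. The mean number of sites at distance $R$ that are joined to the origin inside the ball of radius $R$ is at least $1/C$.

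These facts apply on the torus inside any ball of radius less than $L/2$. Since $|x|\le L$, the upper bounds in (P1) and (P3) also bound the connection probability on the torus, with $R=|x|$ and different constants.

\section{Results on the square lattice}
\label{sec:iid}

We take the following amplitude distribution in Eq.~(\ref{law}). A bond is \emph{strong}, $|J|=1$, with probability $w$. It is \emph{weak}, with $|J|$ uniform in $(0,1/24)$, with probability $c-w$. It vanishes with probability $1-c$. We assume $1/2<c\le2/3$, so that the nonzero bonds percolate for every $p$.

\medskip\noindent
{\bf Theorem 1.} {\it For every $p_1\in(1/2,1)$ there are $c$, $w$, and numbers $0<u_-<u_+<p_1(1-p_1)$ such that:

(a) for $1-p_1\le p\le p_1$ there is no glassy transition;

(b) for $p(1-p)\le u_+$ there is glassy order at $T=0$;

(c) for $p(1-p)\ge u_-$ one has $|G_m(x)|\le Ce^{-m|x|}$ for all $T\ge0$ and $L$.}
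\medskip

Thus the range $u_-\le u\le u_+$ is glassy and nonmagnetic, while the range around $p=1/2$ is paramagnetic down to $T=0$. We first derive a criterion for each of the three properties, and then choose the parameters.

\subsection{The paramagnetic regime}
\label{sec:para}

We show that Eq.~(\ref{para}) holds whenever
\begin{equation}
c-\tfrac12<\kappa\,u\,w^4,\qquad \kappa=3^{-96}/50 .
\label{critA}
\end{equation}
The argument is a quantitative form of the local modification method of Aizenman and Grimmett~\cite{AG}.

Let $B$ be the set of the $100$ bonds with both ends in $|x|\le5$. Its translates by integer combinations of $(5,5)$ and $(5,-5)$, which we call blocks, partition the bonds of the lattice. The sites with $|x|=5$ are the terminals of $B$, and the sites with $|x|\le4$ are interior. Different blocks share only terminals.

Consider the plaquette of $B$ with corners $(0,0)$, $(1,0)$, $(1,1)$, $(0,1)$. We call it \emph{inert} if it is frustrated, its four bonds are strong, and the other bonds at $(1,0)$ and $(0,1)$ vanish. Write $\sigma$ and $\sigma'$ for the spins at $(0,0)$ and $(1,1)$. Summing over the two remaining corners gives
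\begin{equation}
4\cosh[\beta(J_1\sigma+J_2\sigma')]\cosh[\beta(J_3\sigma+J_4\sigma')] .
\label{diamond}
\end{equation}
Since $J_1J_2=-J_3J_4$, one argument is zero and the other is $\pm2\beta$. The sum is therefore the constant $4\cosh2\beta$. Deleting an inert plaquette does not change the distribution of the other spins, at any temperature. We call a block \emph{reduced} after this deletion, if it applies, and we call its surviving nonzero bonds open.

We need one geometric fact. Any two distinct terminals $v,v'$ can be joined to $(0,0)$ and $(1,1)$, in some order, by disjoint paths in $B$ that avoid the other terminals and the sites $(1,0)$ and $(0,1)$.

To see this, let $\Gamma$ be the boundary of the square $[-1,2]^2$. It is a cycle of interior sites. If $v$ and $v'$ both lie on the axes, follow the axes inward until they meet $\Gamma$. Otherwise, say $v'$ is off the axes. The two L-shaped shortest paths from $v'$ to the origin share only their endpoints, and a shortest path from $v$ to the origin avoids $v'$. So no single site separates $\{v,v'\}$ from $\Gamma$ in the graph formed by $v$, $v'$, and the interior sites. Menger's theorem then gives two disjoint paths to $\Gamma$. In either case, extend the two paths by disjoint arcs of $\Gamma$ to $(0,-1)$ and $(1,2)$. One more step reaches $(0,0)$ and $(1,1)$.

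Now fix a distant site $x$. Let $n$ be the largest integer such that $R=10n+5<\min(|x|,L/2)$. We may assume $n\ge1$, and we have $R\ge|x|/2-10$. The ball of radius $R$ is a union of blocks. Reduce all of them except the central one. Let $A$ be the event that an open path in these noncentral blocks joins distance $5$ to distance $R$. If $A$ fails, then $0$ and $x$ lie in different components, and $\langle\sigma_0\sigma_x\rangle=0$. Hence
\begin{equation}
G(x)\le{\rm Prob}(A).
\end{equation}

We compare the reduced blocks with independent percolation of density
\begin{equation}
c'=c-\kappa uw^4<\tfrac12 .
\end{equation}
Fix the open bonds in all blocks but one, which we identify with $B$. Suppose that $A$ still depends on $B$. Then $A$ fails when all bonds of $B$ are closed and occurs when all are open. In the second case take a path realizing $A$, and let $v$ and $v'$ be the first and last terminals of $B$ on it. They are distinct, since otherwise $A$ would occur without $B$.

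Consider the configuration of $B$ in which the two paths constructed above are open, the plaquette is strong and frustrated, and all other bonds vanish. Its probability is at least $3^{-96}\cdot2uw^4$, because $c$ and $1-c$ are at least $1/3$. In this configuration $A$ occurs before the reduction. It fails afterwards, because no two terminals remain connected within $B$. The reduction never creates a connection. So it lowers the conditional probability of $A$ by at least
\begin{equation}
3^{-96}\cdot2uw^4=100\,(c-c').
\end{equation}
On the other hand, lowering the density of the $100$ unreduced bonds from $c$ to $c'$ lowers that probability by at most $100(c-c')$.

Replacing a reduced block by a block of density $c'$ therefore cannot decrease the probability of $A$. The blocks are independent, so we can replace them one at a time. We obtain $G(x)\le P_{c'}(A)$. Since $A$ requires one of $20$ sites to be connected to distance $R-5$, (P1) gives Eq.~(\ref{para}).

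\subsection{The glassy regime}
\label{sec:glass}

We now show that Eq.~(\ref{order}) holds whenever $w\le1/216$ and
\begin{equation}
c-\tfrac12>2\epsilon,\qquad \epsilon=648\,uw^4+2\,(108w)^5 .
\label{critB}
\end{equation}

Call a cluster of strong bonds \emph{bad} if it is a frustrated plaquette or has at least five bonds. Call it \emph{good} otherwise. A bond is \emph{firm} if it is weak or belongs to a good cluster. Firmness depends on the signs and types of the bonds, but not on the values of the weak amplitudes. We show that firm bonds percolate and that they freeze as $T\to0$.

For the first point, fix a bond $e$. Let $Y$ record which of the other bonds are firm. Let $Y^0$ be the same pattern computed with $J_e$ set to zero, so that $Y^0$ is independent of $J_e$. Let $E$ be the event that $e$ belongs to a bad cluster. Removing a bond from a good cluster leaves good clusters. Hence, outside $E$, we have $Y=Y^0$, and $e$ is firm exactly when $J_e\ne0$. We claim that, for every pattern $y$,
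\begin{eqnarray}
{\rm Prob}(E,\,Y=y)&\le&\epsilon\,{\rm Prob}(Y^0=y),\nonumber\\
{\rm Prob}(E,\,Y^0=y)&\le&\epsilon\,{\rm Prob}(Y^0=y).
\label{rare}
\end{eqnarray}

Let $K$ be a connected set of bonds containing $e$. Define the event $O_K$ by two conditions. No bond outside $K$ that touches $K$ is strong. The firm pattern outside $K$, computed with $K$ removed, agrees with $y$. This event depends only on the bonds outside $K$.

The contribution to either left side of Eq.~(\ref{rare}) from the case in which the cluster of $e$ equals $K$ is at most
\begin{equation}
w^{|K|}\,\pi_K\,{\rm Prob}(O_K).
\end{equation}
Here $\pi_K\le4u$ if $K$ is a plaquette, $\pi_K=1$ if $|K|\ge5$, and $\pi_K=0$ otherwise.

Conversely, suppose that $O_K$ holds and that each bond of $K\setminus\{e\}$ is weak or zero according as $y$ marks it firm or not. Then $Y^0=y$. Since $c-w$ and $1-c$ are at least $1/3$, this gives
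\begin{equation}
{\rm Prob}(O_K)\le3^{|K|}\,{\rm Prob}(Y^0=y).
\end{equation}

Two plaquettes contain $e$. At most $36^n$ connected sets of $n$ bonds contain $e$, since each is covered by a walk of $2(n-1)$ steps from bond to adjacent bond, with six choices per step. Thus
\begin{equation}
\sum_K(3w)^{|K|}\pi_K\le648\,uw^4+\sum_{n\ge5}(108w)^n\le\epsilon ,
\end{equation}
which proves Eq.~(\ref{rare}).

It follows that
\begin{eqnarray}
{\rm Prob}(e\hbox{ firm},\,Y=y)&\ge&(c-\epsilon)\,{\rm Prob}(Y^0=y),\nonumber\\
{\rm Prob}(Y=y)&\le&(1+\epsilon)\,{\rm Prob}(Y^0=y).
\end{eqnarray}
So $e$ is firm with conditional probability at least $c-2\epsilon$, whatever the status of the other bonds. Revealing the bonds one at a time, we can couple the firm bonds so that they contain an independent percolation of density $c-2\epsilon>1/2$.

For the second point, define for a bond $e=\langle xy\rangle$
\begin{equation}
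n_e=1-\langle\sigma_x\sigma_y\rangle^2=T\,\frac{\partial\langle\sigma_x\sigma_y\rangle}{\partial J_e}.
\label{ne}
\end{equation}
If $e$ is weak, the integral of $n_e$ over its amplitude is at most $2T$. The amplitude has density $24$, so the average of $n_e$ over it is at most $48T$.

Suppose instead that $e$ belongs to a good cluster. This cluster is unfrustrated, has at most five sites, and touches at most twelve other bonds, none of them strong. Take a spin configuration in which one of its bonds is unsatisfied. Reset the spins of the cluster to a fixed pattern that satisfies all its bonds. The energy decreases by at least $2-2\cdot12/24=1$, and the map is at most $32$ to one. So $e$ is unsatisfied with probability at most $32e^{-1/T}$, and
\begin{equation}
n_e\le128\,e^{-1/T}\le48\,T .
\end{equation}

For two independent replicas with overlap $q_x$, the probability that $q_xq_y=-1$ is $(1-\langle\sigma_x\sigma_y\rangle^2)/2$. If $q_0q_x=-1$, the overlap changes sign on some bond of any path $\gamma$ from $0$ to $x$. Therefore
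\begin{equation}
1-\langle\sigma_0\sigma_x\rangle^2\le\sum_{e\in\gamma}n_e .
\label{path}
\end{equation}
Take for $\gamma$ a shortest firm path, of length $D$, chosen using only the signs and types of the bonds. Averaging first over the weak amplitudes gives, for any $N$,
\begin{equation}
G(x)\ge(1-48\,TN)\,{\rm Prob}(D\le N).
\label{lower}
\end{equation}
Choose $N=\lambda|x|$ and apply (P2). Then $G(x)\ge b/2$ whenever $\lambda|x|\le\min(L/3,1/(96T))$. This is Eq.~(\ref{order}).

\subsection{Magnetic quantities}
\label{sec:mag}

For any amplitude distribution with a fraction $c$ of nonzero bonds, a standard gauge argument gives
\begin{equation}
|G_m(x)|\le P_{c|t|}(0\leftrightarrow x).
\label{critC}
\end{equation}
Generate each sign as follows. With probability $|t|$ it is \emph{pinned} to the sign of $t$. Otherwise it is $\pm1$ with equal probabilities. Condition on the amplitudes and on the set of pinned bonds. Let $S$ be the cluster of the origin formed by the nonzero pinned bonds.

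Every nonzero bond leaving $S$ has a symmetric sign, so reversing all these bonds preserves the conditional distribution. This reversal is the gauge transformation that flips the spins of $S$. If $x\notin S$, it changes the sign of $\langle\sigma_0\sigma_x\rangle$, whose conditional mean is therefore zero. This proves Eq.~(\ref{critC}).

By (P1), $|G_m|$ decays exponentially when $c|t|<1/2$. This excludes ferromagnetic, antiferromagnetic, and modulated order at all temperatures. Since $|t|\le1-2u$, it suffices that
\begin{equation}
c-\tfrac12\le u .
\label{critC2}
\end{equation}

\subsection{Dependence on $p$}

We can now prove Theorem 1. Set $\alpha=\kappa\,p_1(1-p_1)/2$, choose $0<w\le\alpha/(8\cdot108^5)$, and define
\begin{equation}
c=\tfrac12+\alpha w^4,\qquad u_-=\alpha w^4,\qquad u_+=\alpha/2600 .
\end{equation}
Then $u_-<u_+<p_1(1-p_1)$. For $u\ge p_1(1-p_1)$, Eq.~(\ref{critA}) holds, which gives (a). For $u\le u_+$,
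\begin{equation}
2\epsilon\le\left(\frac{1296}{2600}+\frac12\right)\alpha w^4<c-\frac12 ,
\end{equation}
so Eq.~(\ref{critB}) gives (b). For $u\ge u_-$, Eq.~(\ref{critC2}) gives (c).

The two criteria also locate the onset of glassy order up to constant factors. If $w\le\min(u,1/216)$, the boundary between the two regimes lies at
\begin{equation}
c-\tfrac12\asymp p(1-p)\,w^4 ,
\label{boundary}
\end{equation}
with absolute constants. We have not tried to optimize these constants, and the glassy window obtained here is extremely close to $p=1$. In the model of the next section the same effect occurs between $p=1/2$ and $p=4/5$.

\section{The overlap critical behavior on a decorated lattice}
\label{sec:dec}

Replace each bond $\langle xy\rangle$ of the square lattice by a link with three new sites $z,z_1,z_2$ and five bonds. The bonds $xz_1$, $z_1z$, $xz_2$, $z_2z$ have unit amplitude and form a plaquette. We call their couplings $J_1,\dots,J_4$. The bond $zy$ has coupling $J_5$. Its amplitude is uniform in $(0,1)$ with probability $r$, and zero with probability $1-r$. All amplitudes and signs are independent, and each sign is positive with probability $p$. The lattice is planar and periodic. We measure correlations between sites of the original square lattice, and we define
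\begin{equation}
c(p)=r\,(1+t^4)/2 .
\end{equation}

\medskip\noindent
{\bf Theorem 2.} {\it At $T=0$ one has $G(x)=P_{c(p)}(0\leftrightarrow x)$ on every torus. Moreover:

(a) If $c(p)<1/2$, there is no glassy transition.

(b) If $c(p)=1/2$, then $G$ decays exponentially at each $T>0$, uniformly in $L$, while $\chi$ and $\xi$ diverge as $T\to0$ and $L\to\infty$ in any order. With $a$ as in (P3), $\chi\le CL^{2-a}$ for all $T$, and $\chi\ge L/C$ at $T=0$.

(c) If $c(p)>1/2$, there is glassy order at $T=0$.

(d) If $r|t|^3<1/2$, then $|G_m(x)|\le Ce^{-m|x|}$ for all $T\ge0$ and $L$.}
\medskip

To prove this, sum over the three new spins of each link, using Eq.~(\ref{diamond}). The result is a square-lattice model with Boltzmann weight $\exp(\sum K_{xy}\sigma_x\sigma_y)$ and independent couplings given by
\begin{eqnarray}
\tanh K&=&\tanh K_0\,\tanh\beta J_5,\nonumber\\
K_0&=&\tfrac12(J_1J_2+J_3J_4)\ln\cosh2\beta .
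\end{eqnarray}
The coupling $K$ is nonzero exactly when the plaquette is unfrustrated and $J_5\ne0$. This has probability $c(p)$, so
\begin{equation}
G(x)\le P_{c(p)}(0\leftrightarrow x)
\label{upper}
\end{equation}
at all temperatures. Together with (P1), this gives (a).

On a nonzero link $|K_0|/\beta\to2$ as $T\to0$, so $|K|/\beta\to|J_5|$. These limits are independent and continuously distributed. With probability one, each cluster then has a single ground state up to spin reversal. Hence Eq.~(\ref{upper}) is an equality at $T=0$.

Next, let $T\le1$, so that $|K_0|\ge\beta\ge1$ on a nonzero link. Then
\begin{equation}
\frac{d|K|}{d|J_5|}=\frac{\beta\tanh|K_0|}{1+\sinh^2(\beta J_5)/\cosh^2K_0}\ge\frac{\beta}{4}.
\end{equation}
Since $n_e=\partial\langle\sigma_x\sigma_y\rangle/\partial K$, the average of $n_e$ over $|J_5|$ is at most $8T$. Equation~(\ref{path}) gives
\begin{equation}
G(x)\ge(1-8\,TN)\,{\rm Prob}(D\le N),
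\label{lower2}
\end{equation}
where $D$ is now the length of a shortest path of nonzero links. With (P2), this proves (c).

For (b), the two bounds on $\chi$ follow from (P3) and from Eq.~(\ref{upper}), which is an equality at $T=0$. Paths inside a ball of fixed radius $R$ have bounded length. So Eq.~(\ref{lower2}) and (P3) give $\liminf\chi\ge R/C$ as $T\to0$ and $L\to\infty$. Since $R$ is arbitrary, $\chi$ diverges, and so does $\xi$.

For $T>0$ we use the Fortuin-Kasteleyn bound~\cite{Newman}. For given couplings, $|\langle\sigma_0\sigma_x\rangle|$ is at most the probability that $0$ and $x$ are connected when each link is independently open with probability $1-e^{-2|K|}$. After the disorder average, this is independent percolation of density strictly less than $c(p)=1/2$. Then (P1) completes the proof of (b).

Finally, on a nonzero link the sign of $K$ is independent of $|K|$ and has mean $rt^3/c(p)$. The argument of Sec.~\ref{sec:mag} applies with pinned density $r|t|^3$, which proves (d).

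Two choices of $r$ allow a direct comparison with the values of $p$ simulated in Ref.~\cite{PPV10}.

For $r=1$ no bond is missing, and there is no magnetic order for $0.104\le p\le0.896$. The overlap susceptibility diverges as $T\to0$ for every $p$. At $p=1/2$ the transition is at $T=0$, and $\eta$ is confined to the interval $[a,1]$. At every other $p$, including $p=4/5$, we have $\eta=0$. An arbitrarily small bias therefore changes the critical behavior.

For $r=0.95$ we have $c(1/2)=0.475$ and $c(4/5)>0.536$. There is no glassy transition at $p=1/2$, while there is glassy order without magnetic order at $p=4/5$. More generally, the choice $r=1/(1+t_*^4)$ places the critical point of case (b) at any prescribed bias $|t_*|<1$. This point is always nonmagnetic, since $2|t_*|^3<1+t_*^4$.

The critical exponents of percolation have been proved for site percolation on the triangular lattice~\cite{SW}. If we assume the same values for square-lattice bonds, then $\eta=5/24$ in case (b). For $r=1$ the bias then enters through $t^4L^{3/4}$, so its renormalization-group exponent is $3/16$. Theorem 2 does not depend on this assumption.

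\section{Conclusions}
\label{sec:concl}

We have examined whether the glassy behavior of a two-dimensional Ising model must be independent of the ferromagnetic bias when there is no magnetic order. Our findings are as follows.
\begin{itemize}
\item[i)] The existence of the glassy transition can depend on $p$, even for independent, identically distributed couplings on the square lattice. At fixed amplitude distribution, increasing the bias turns a zero-temperature paramagnet into a nonmagnetic glass. Equation~(\ref{boundary}) locates the boundary up to constant factors.

\item[ii)] The critical exponents can depend on $p$. On the decorated lattice with $r=1$, the susceptibility diverges for all $p$, but $\eta>0$ at $p=1/2$ and $\eta=0$ for $p\ne1/2$. Thus a nonzero mean coupling is not always irrelevant, and the general scenario of Ref.~\cite{PPV10} needs an additional hypothesis.

\item[iii)] Both examples require an atom in the amplitude distribution, and both involve a percolation threshold of the effective couplings. If the bonds whose amplitudes have a bounded density percolate on their own, Eqs.~(\ref{ne}) and (\ref{path}) give $\eta=0$ for every $p$. The undiluted $\pm J$ model belongs to neither situation, and its independence of $p$ still rests on numerical evidence. We have also not shown that the critical temperature is exactly zero in the regimes with glassy order at $T=0$.
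\end{itemize}

\end{document}
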